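\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{klemma}{Key-Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hi}{\hat\imath}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sym}{sym}

\title{On all quotients $L_m/L_{m+1}$ of the lower central series\\
of a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe every term $L_m$ of the lower central series of the free
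associative algebra $A_n$ over $\C$, and the two-sided ideal $M_m$
which it generates, by means of non-commutative differential forms. In
particular, $L_m=L_2\cap M_m$ for all odd $m\ge3$; the case $m=3$ is
the theorem of Feigin and Shoikhet. We obtain explicit formulas for
the characters of $L_m/L_{m+1}$ and $M_m/M_{m+1}$ for all $m$ and $n$.
They determine the composition factors of $L_m/L_{m+1}$ over the Lie
algebra $W_n$ of polynomial vector fields.
\end{abstract}

\section*{Introduction}

Let $A=A_n=T(V)$ be the free associative algebra on a complex vector
space $V$ with basis $x_1,\dots,x_n$. Put
$$
L_1=A,\qquad L_{m+1}=[A,L_m],\qquad M_m=AL_mA,
$$
and consider the quotients $B_m=L_m/L_{m+1}$ and $N_m=M_m/M_{m+1}$.

Feigin and Shoikhet \cite{FS} identified $A/M_3$ with the space of
even polynomial differential forms, equipped with a deformed product.
Their main theorem says that $B_2$ is the subspace of exact forms, or
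equivalently that
$$
L_3=L_2\cap M_3 .
$$
They also constructed an action of $W_n$ on each $B_m$, $m\ge2$, and
left open the description of $B_m$ for $m>2$.

The following has been learned since. The $W_n$-module $B_m$ has finite
length \cite{DE}, and there are linear bounds for the Young diagrams of
its composition factors \cite{AJ,BJ}. Arbesfeld and Jordan \cite{AJ}
found $B_3$ for all $n$. With the help of a computer they also found
$B_m(A_2)$ for $m\le7$ and $B_m(A_3)$ for $m\le5$, extending
\cite{DKM}. Bapat and Jordan \cite{BJ} proved that
$[A,M_{2k+1}]=L_{2k+2}$. The character of $A/M_m$ is known for $m\le5$
by the work of Volichenko and Stoyanova-Venkova (see \cite{H}, and also
\cite{EKM}). For $n\le3$ it follows for all $m$ from Pchelintsev's
theorem $M_iM_j\subset M_{i+j-1}$ \cite{P}. The computation of the
Hilbert series of all $B_m(A_n)$ is posed as an open problem in
\cite{BEJKL}, see also \cite{AE}. To our knowledge it has remained open
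even for $n=2$. In this paper we solve it for all $m$ and $n$.

Let $\cA=T(V\oplus dV)$ be the differential superalgebra of
non-commutative forms, with $dV$ odd. Its even part is an associative
algebra under the Fedosov product
$$
u*w=uw+\tfrac12\,du\,dw
$$
(cf.\ \cite{CQ}). Let $\varphi\colon A\to(\cA^{even},*)$ be the
homomorphism with $\varphi(x_i)=x_i$. Both $A$ and $\cA$ carry
Kapranov's commutator filtration \cite{Ka}: the term $F^a$ is spanned
by the products of Lie monomials in the generators which contain at
least $a$ brackets in total. In $\cA$ the brackets are
supercommutators. The reduction of $\varphi$ modulo $F^1\cA$ is the map
of \cite{FS}, up to normalization. Our first result says that the higher terms of the
filtration detect the whole lower central series.

\begin{theorem}
For all $n$ and all $k\ge1$,
\begin{equation}\tag{1}
\begin{aligned}
M_{2k+1}&=\{f\in F^{2k}A:\ \varphi(f)\in F^k\cA\},\\
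M_{2k+2}&=M_{2k+1}\cap F^{2k+1}A,\\
L_{2k+1}&=L_2\cap M_{2k+1},\\
L_{2k+2}&=\{f\in L_2\cap M_{2k+2}:\ d\varphi(f)\in F^{k+1}\cA\}.
\end{aligned}
\end{equation}
\end{theorem}

Our second result, Theorem 4.1, expresses the $GL(V)$-characters of all
$A/M_m$ and $B_m$, $m\ge 2$, through the coefficients of two explicit infinite
products. For instance, if $p_1=\ch V$, then
$$
\ch B_{2k+1}=1-(1-p_1)\ch(A/M_{2k+1}),\qquad k\ge1,
$$
and for $n\le3$ one has $\ch B_m=1-(1-p_1)\ch(A/F^{m-1}A)$ for every
$m\ge2$. As examples we list the composition factors of $B_4$ and $B_5$
for all $n$, and we prove conjectures from \cite{AJ} and \cite{BJ}.

The proofs of the two theorems use only standard facts on free Lie
algebras \cite{R} and on representations of $GL_n$. Several ideas have
precedents. The passage to the free Poisson algebra is taken from
\cite{Ka}. Test algebras built from Grassmann algebras, which are
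relatives of the map $\varphi$, appear in \cite{AJ,GP,H}. Proving an
identity by showing that its defect is skew-symmetric is a device of
\cite{AJ,BJ}. The Laplacian in Section 3.2 is a special case of
Kostant's \cite{Ko}.

The paper is arranged as follows.

In Section 1 we pass to Poisson algebras and prove two lemmas on
multilinear elements.

In Section 2 we prove (1), assuming Lemma 2.2.1 on the syzygies of
leading terms.

In Section 3 we prove that lemma. For this we identify the leading
terms with the cocycles of an explicit complex.

In Section 4 we compute the characters and give examples.

\section{The algebra $A_n$ and the free Poisson algebra}

\subsection{The commutator filtration}
Let $U$ be a superspace. Then $T(U)$ is the enveloping algebra of the
free Lie superalgebra $\Lie(U)$. The \emph{weight} of a product of Lie
monomials is the total number of brackets in it. On words of a fixed
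length, the filtration $F$ is the Poincar\'e--Birkhoff--Witt filtration
read backwards. Hence
$$
F^aF^b\subset F^{a+b},\qquad [F^a,F^b]\subset F^{a+b+1},
$$
and $\gr T(U)$ is the free Poisson superalgebra $P(U)=S(\Lie(U))$,
graded by weight. We put
$$
P=P(V)=\bigoplus_a P_a,\qquad \cP=P(V\oplus dV)=\bigoplus_k\cP_k .
$$
Thus $P_0=S(V)$, and $\cP_0=\Omega$ is the usual de Rham algebra. The
differential $d$ is an odd derivation of both operations of $\cP$, and
it preserves weight. We write $\sL_m$ for the lower central series of
the Lie algebra $P$, and $\sM_m=P\sL_m$.

For even $u,v$ we have
\begin{equation}\tag{2}
\{uv,w\}=\{u,vw\}+\{v,uw\},
\end{equation}
and the same holds with signs in general. By (2) and the Jacobi
identity, $\{P(U),X\}=\{U,X\}$ for every Poisson $P(U)$-module $X$. In
particular $\sL_2=\{V,P\}$. Similarly $L_2=[V,A]$. The symmetrization
map $\sym\colon P\to A$ commutes with the adjoint action of $V$ and
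induces the identity on the associated graded spaces. Therefore
\begin{equation}\tag{3}
\sym(\sL_2)=L_2,\qquad \gr L_2=\sL_2 .
\end{equation}

\subsection{Non-commutative forms}
\begin{lemma}
\begin{itemize}
\item[(i)] We have $\varphi(L_{2k+1})\subset F^k\cA$ and
$d\varphi(L_{2k+2})\subset F^{k+1}\cA$.
\item[(ii)] The usual product and the bracket
$\{u,w\}_*=\{u,w\}+du\,dw$ make $\cP^{even}$ a Poisson algebra. Let
$\Phi\colon P\to\cP^{even}$ be the Poisson homomorphism for this
bracket with $\Phi(x_i)=x_i$. Let $f\in F^aA$ have image $\bar f$ in
$P_a$. If $\varphi(f)\in F^k\cA$, then $\Phi(\bar f)\in\cP_{\ge k}$. If
$d\varphi(f)\in F^k\cA$, then $d\Phi(\bar f)\in\cP_{\ge k}$.
\end{itemize}
\end{lemma}
\begin{proof}
For even $u,w\in\cA$ we have
\begin{equation}\tag{4}
u*w-w*u=[u,w]+du\,dw-\tfrac12[du,dw].
\end{equation}
If $w\in F^k$, this element is congruent to the closed form
$du\,dw\in F^k$ modulo $F^{k+1}$. So it lies in $F^k$ and its
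differential lies in $F^{k+1}$. If moreover $dw\in F^{k+1}$, it lies in
$F^{k+1}$. Now (i) follows by induction.

Let $\cA^{2r}$ be the space of forms of degree $2r$, and put
$\widetilde F^a=\bigoplus_rF^{a-r}\cA^{2r}$. Take $u\in\widetilde F^a$
and $w\in\widetilde F^b$. Then $uw\in\widetilde F^{a+b}$, the elements
$[u,w]$ and $du\,dw$ lie in $\widetilde F^{a+b+1}$, and
$[du,dw]\in\widetilde F^{a+b+2}$. By (4), the associated graded algebra
of $(\cA^{even},*)$ is $\cP^{even}$ with the usual product and the
bracket $\{\,,\}_*$. Moreover $\varphi(F^a)\subset\widetilde F^a$ and
$\gr\varphi=\Phi$. In other words, the component of $\varphi(f)$ of
degree $2r$ lies in $F^{a-r}\cA$, and its image in $\cP_{a-r}$ is the
component of $\Phi(\bar f)$ of degree $2r$. This gives (ii).
\end{proof}

\subsection{Multilinear elements}
All the spaces $X$ considered below are sums of polynomial functors of
$V$. For $S\subset[n]=\{1,\dots,n\}$ let $X(S)$ be the part of $X$
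which has degree one in the pair $x_i,dx_i$ for each $i\in S$ and does
not involve the other pairs. We abbreviate $[n]\setminus\{i\}$ to $\hi$
and $[n]\setminus\{i,j\}$ to $\hi\hj$. An inclusion of such spaces
holds if it holds for the parts $X([n])$ for all $n$. The symmetric
group $S_n$ acts by renaming the variables.

\subsubsection{}
\begin{lemma}
Let $U$ and $Z$ be superspaces with homogeneous bases $\{u\}$ and
$\{z\}$. Let $X$ be the part of $P(U\oplus Z)$ of degree one in $Z$.
Every $f\in X$ has a unique expression
$$
f=\sum_z zf_z+\sum_u\{u,g_u\},\qquad f_z\in P(U),\quad g_u\in X .
$$
The element $f$ is a sum of brackets if and only if all $f_z$ vanish.
\end{lemma}
\begin{proof}
The monomials $\{u_1,\dots,\{u_r,z\}\dots\}$ form a basis of the part
of $\Lie(U\oplus Z)$ of degree one in $Z$. So they form a basis of $X$
over $P(U)$. For $h\in P(U)$, the element
$\{u_1,\dots,\{u_r,zh\}\dots\}$ equals
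$\{u_1,\dots,\{u_r,z\}\dots\}\,h$ plus terms with smaller $r$. Hence
these elements, with $h$ running over a basis of $P(U)$, form a basis
of $X$. This is the first claim. The second follows from
$\{P(U),X\}=\{U,X\}$.
\end{proof}

\subsubsection{}
\begin{lemma}
Suppose that linear forms $\beta_i$ on $X(\hi)$, $i\in[n]$, satisfy
$$
\beta_i(w)=-\beta_j\bigl((ij)w\bigr)\qquad\text{for all }i\ne j .
$$
If $X(\hi)$ does not contain the sign representation of $S_{n-1}$, then
all $\beta_i$ are zero.
\end{lemma}
\begin{proof}
For distinct $i,j,l$ apply the hypothesis three times. Since
$(li)(jl)(ij)=(jl)$, we get $\beta_i(w)=-\beta_i((jl)w)$. So $\beta_i$
factors through the sign-isotypic component of $X(\hi)$.
\end{proof}

\section{The terms $L_m$ and $M_m$ for general $m$ and $n$}

\subsection{The ideals $I_k$}
Put
$$
I_k=\{f\in P:\Phi(f)\in\cP_{\ge k}\},\qquad
I'_k=\{f\in I_k:d\Phi(f)\in\cP_{\ge k+1}\}.
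$$
For $f\in I_k$ let $\sigma_k(f)$ be the component of $\Phi(f)$ of
weight $k$. If $f\in P_a$, the component of $\Phi(f)$ of weight $k$ is
a form of degree $2(a-k)$. Hence $I_k$ and $I'_k$ are graded by weight,
and we denote their components by $I_{k,a}$ and $I'_{k,a}$. We have
$P=I_0\supset I'_0\supset I_1\supset I'_1\supset\cdots$, and each $I_k$
is an ideal. The formula for $\{\,,\}_*$ gives
\begin{equation}\tag{5}
\{P,I_k\}\subset I'_k,\qquad \{P,I'_k\}\subset I_{k+1}.
\end{equation}
For $x\in V$, $f\in P$, $g\in I_k$ and $h\in I'_k$ it also gives
\begin{equation}\tag{6}
d\Phi\{x,f\}=d\{x,\Phi(f)\},\quad
\sigma_k\{x,g\}=dx\cdot d\sigma_k(g),\quad
d\sigma_k(xh)=dx\cdot\sigma_k(h).
\end{equation}

We shall use the substitution $x_i\mapsto x_ix_j$,
$dx_i\mapsto d(x_ix_j)$. It preserves weight and the degree of forms,
and it commutes with $d$ and $\Phi$. So it preserves $I_{k,a}$ and
$I'_{k,a}$.

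\subsubsection{}
\begin{lemma}
\begin{itemize}
\item[(i)] For each $j\in[n]$ we have
$I_{k,a}([n])=x_jI_{k,a}(\hj)\oplus(\sL_2\cap I_{k,a})([n])$.
Consequently $I_{k,a}=P_0\cdot(\sL_2\cap I_{k,a})$ for $a\ge1$.
\item[(ii)] For $a\ge1$ we have $\sL_2\cap I'_{k,a}=\{V,I_{k,a-1}\}$
and $I'_{k,a}=I_{k+1,a}+\sL_2\cap I'_{k,a}$.
\end{itemize}
\end{lemma}
\begin{proof}
We may take $j=n$. By Lemma 1.3.1, any $f\in P([n])$ is uniquely
written as $f=x_nf_0+\sum_{i<n}\{x_i,g_i\}$, and $f\in\sL_2$ means that
$f_0=0$. By (6),
$$
d\Phi(f)=dx_n\,\Phi(f_0)+x_n\,d\Phi(f_0)
+\sum_{i<n}\bigl(\{dx_i,\Phi(g_i)\}+\{x_i,d\Phi(g_i)\}\bigr).
$$
This is the decomposition of Lemma 1.3.1 in $\cP$, with $Z$ spanned by
$x_n$ and $dx_n$. By its uniqueness, for $l\ge1$ we have
$d\Phi(f)\in\cP_{\ge l}$ if and only if $f_0\in I_l$ and all
$g_i\in I_{l-1}$.

Taking $l=k$, we see that $f\in I_k$ implies $f_0\in I_k$ (for $k=0$
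this is trivial). This is the first claim of (i), and the second
follows by induction on $n$. Taking $l=k+1$ and using (5), we get (ii).
\end{proof}

\subsubsection{}
\begin{klemma}
For $k\ge1$ we have $\{P_0,I_{k,a}\}=\{P_0,\sL_2\cap I_{k,a}\}$.
\end{klemma}
\begin{proof}
Put $J=I_{k,a}$, and denote the right-hand side by $X$. By (2) it is
enough to prove that $\{V,J\}([n])\subset X$. We use induction on $n$.
Let $\beta$ be a linear form on $P([n])$ which vanishes on $X([n])$.
Put $\beta_i(w)=\beta\{x_i,w\}$ for $w\in J(\hi)$. Then $\beta_i$
vanishes on $(\sL_2\cap J)(\hi)$.

Let $u\in J(\hi\hj)$. By induction $\{x_i,u\}\in X$. The space $X$ is
stable under $x_i\mapsto x_ix_j$, so $\{x_ix_j,u\}\in X$. By (2),
$$
\beta_i(x_ju)=-\beta_j(x_iu).
$$
By Lemma 2.1.1(i), every $w\in J(\hi)$ has the form $x_ju$ modulo
$\sL_2\cap J$. Hence $\beta_i(w)=-\beta_j((ij)w)$.

It remains to check that the multilinear parts of $I_1$ contain no sign
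representation. The module $P([n])\simeq A([n])$ is the regular
representation, so it contains the sign representation once. The
quotient $P/I_1\simeq\Omega^{even}$ already contains this copy, in the
forms of degree $2\lfloor n/2\rfloor$. By Lemma 1.3.2, all $\beta_i$
vanish.
\end{proof}

\subsection{The main theorem}
\begin{theorem}
\begin{itemize}
\item[(i)] For $k\ge1$ we have
\begin{align*}
\sM_{2k+1}&=I_k\cap P_{\ge2k},&\sL_{2k+1}&=\sL_2\cap I_k\cap P_{\ge2k},\\
\sM_{2k+2}&=I_k\cap P_{\ge2k+1},&\sL_{2k+2}&=\sL_2\cap I'_k\cap P_{\ge2k+1}.
\end{align*}
\item[(ii)] The equalities {\rm(1)} hold. Moreover $\gr L_m=\sL_m$ and
$\gr M_m=\sM_m$ for all $m$.
\end{itemize}
\end{theorem}

\subsubsection{}
The proof rests on one property of the leading terms. Define spaces
$G_{k,e}$ of closed forms of weight $k$ and degree $e$ by
$$
G_{k,2r}=\sigma_k(I'_{k,k+r}),\qquad G_{k,2r+1}=d\sigma_k(I_{k,k+r}).
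$$
By (6) we have $dV\cdot G_{k,e-1}\subset G_{k,e}$.

\begin{lemma}
Let $k\ge0$ and $e\ge2k+3$.
\begin{itemize}
\item[(i)] We have $G_{k,e}=dV\cdot G_{k,e-1}$.
\item[(ii)] If $\gamma_i\in G_{k,e}$ and $\sum_idx_i\,\gamma_i=0$, then
$\gamma_i=\sum_jdx_j\,\eta_{ij}$ for some
$\eta_{ij}=\eta_{ji}\in G_{k,e-1}$.
\end{itemize}
\end{lemma}

Section 3 is devoted to the proof of this lemma.

\subsubsection{The proof of part (i)}
The inclusions $\subset$ follow from (5) and $\sL_m\subset P_{\ge m-1}$.
For the Lie ideals we must prove
\begin{align}
\sL_2\cap I_{k,a}&\subset\sL_{2k+1}\qquad(a\ge2k),\tag{7}\\
\sL_2\cap I'_{k,a}&\subset\sL_{2k+2}\qquad(a\ge2k+1).\tag{8}
\end{align}
Both are trivial for $k=0$. For $k\ge1$, (7) implies (8). Indeed, by
Lemma 2.1.1(ii) and the Key-Lemma,
$$
\sL_2\cap I'_{k,a}=\{V,I_{k,a-1}\}\subset\{P_0,\sL_2\cap I_{k,a-1}\}
\subset\{P_0,\sL_{2k+1}\}.
$$

Now assume (8) for some $k\ge0$. We prove (7) for $k+1$. Let
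$f\in\sL_2\cap I_{k+1,a}$ with $a\ge2k+2$. By Lemma 2.1.1(ii),
$f=\sum_i\{x_i,g_i\}$ with $g_i\in I_{k,a-1}$. The forms
$\gamma_i=d\sigma_k(g_i)$ lie in $G_{k,e}$, where
$e=2(a-1-k)+1\ge2k+3$. By (6),
$$
\sum_idx_i\,\gamma_i=\sigma_k(f)=0 .
$$
Lemma 2.2.1(ii) provides elements $h_{ij}=h_{ji}\in I'_{k,a-1}$ with
$\gamma_i=\sum_jdx_j\,\sigma_k(h_{ij})$. By (6) the elements
$g'_i=g_i-\sum_jx_jh_{ij}$ lie in $I'_{k,a-1}$. By (2),
$$
f=\sum_i\{x_i,g'_i\}+\frac12\sum_{i,j}\{x_ix_j,h_{ij}\}\in\{P_0,I'_{k,a-1}\}.
$$
By Lemma 2.1.1(ii) and the Key-Lemma,
$$
\{P_0,I'_{k,a-1}\}=\{P_0,I_{k+1,a-1}\}+\{P_0,\sL_2\cap I'_{k,a-1}\}
=\{P_0,\sL_2\cap I'_{k,a-1}\}.
$$
By (8) the last space is contained in $\sL_{2k+3}$. This proves (7) and
(8) for all $k$.

We turn to the ideals. Lemma 2.1.1(i) and (7) give
$I_{k,a}\subset\sM_{2k+1}$ for $a\ge2k$. Let $a\ge2k+1$ and
$f\in I_{k,a}$. By Lemma 2.2.1(i),
$d\sigma_k(f)=\sum_jdx_j\,\sigma_k(h_j)$ with $h_j\in I'_{k,a}$. Then
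$f-\sum_jx_jh_j\in I'_{k,a}$, so $I_{k,a}=P_0I'_{k,a}$. The two parts of
Lemma 2.1.1 show that $I'_{k,a}\subset P_0\cdot(\sL_2\cap I'_{k,a})$.
By (8) we get $I_{k,a}\subset\sM_{2k+2}$. \qed

\subsubsection{The proof of part (ii)}
The cases $m\le2$ follow from (3) and $M_2=F^1A$. For $m\ge3$ define
$\widetilde M_m$ and $\widetilde L_m$ by the equalities (1), with tildes
on both sides (and $L_2$ unchanged). Each $\widetilde M_m$ is an ideal, and
$L_m\subset F^{m-1}A$. So Lemma 1.2(i) gives $L_m\subset\widetilde L_m$
and $M_m\subset\widetilde M_m$.

Lifting brackets and products from $P$ to $A$, we get
$\sL_m\subset\gr L_m$ and $\sM_m\subset\gr M_m$. On the other hand,
Lemma 1.2(ii), formula (3) and part (i) give
$\gr\widetilde L_m\subset\sL_m$ and $\gr\widetilde M_m\subset\sM_m$.
Thus
$$
\sL_m\subset\gr L_m\subset\gr\widetilde L_m\subset\sL_m,\qquad
\sM_m\subset\gr M_m\subset\gr\widetilde M_m\subset\sM_m .
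$$
The filtration is finite on words of each length. Hence
$L_m=\widetilde L_m$ and $M_m=\widetilde M_m$. \qed

\section{A proof of Lemma 2.2.1}

\subsection{The complex $K$}
Adjoin to $\cP$ a free even generator $c$ with $dc=0$, and put
$\tau=\{c,\cdot\}$. Let $\delta$ be the odd derivation of both
operations given by
$$
\delta(x_i)=c\,dx_i,\qquad \delta(dx_i)=\delta(c)=0 .
$$
On the generators one checks that $\delta^2=0$ and $\delta d+d\delta=0$.
Put
$$
Q=\delta-c\,d .
$$
Then $Q^2=0$ and $Qd+dQ=0$. The operator $Q$ is an odd derivation of the
product, it kills the generators, and it preserves weight. The Leibniz
rule gives
\begin{equation}\tag{9}
Q\{u,w\}=\{Qu,w\}+du\cdot\tau w+(-1)^{|u|}\bigl(\{u,Qw\}-\tau u\cdot dw\bigr).
\end{equation}
In particular $Q\tau=\tau Q$.

Let $K$ be the span of the products of Lie monomials other than $c$
itself. By Lazard's elimination theorem \cite{R}, $K$ is the free
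Poisson superalgebra on the elements $\tau^bx_i$ and $\tau^bdx_i$,
$b\ge0$. It is stable under $d$ and $\tau$, and by (9) under $Q$.

Let $K^b_{k,e}$ be the part of $K$ of weight $k$, of degree $b$ in $c$,
and of degree $e+b$ in $dV$. It vanishes for $b>k$. We obtain finite
complexes
$$
K^0_{k,e}\xrightarrow{\ Q\ }K^1_{k,e}\xrightarrow{\ Q\ }\cdots,
$$
where $K^0_{k,e}$ consists of the forms of degree $e$ in $\cP_k$. Put
$$
H_{k,e}=H^0(K^\bullet_{k,e}),\qquad C_{k,e}=H_{k,e}\cap\ker d .
$$

\begin{lemma}
We have $\sigma_k(I_{k,k+r})\subset H_{k,2r}$. Consequently
$G_{k,e}\subset C_{k,e}$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the odd derivation of both operations with
$\kappa(dx_i)=\tau x_i$ and $\kappa(x_i)=\kappa(c)=0$. On the generators
one checks that $\kappa d+d\kappa=\tau$. So $D=Q+\kappa$ satisfies
$Dd+dD=\tau$. If $u$ and $w$ are even and $Du=Dw=0$, then $D(uw)=0$ and
$$
D\{u,w\}=du\cdot\tau w-\tau u\cdot dw,\qquad
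D(du\,dw)=\tau u\cdot dw-du\cdot\tau w .
$$
Thus $D\{u,w\}_*=0$. It follows that $D\Phi(f)=0$ for all $f\in P$.
Since $\kappa$ raises weight by one, for $f\in I_k$ the component of
weight $k$ of this equation is $Q\sigma_k(f)=0$.
\end{proof}

\subsection{The cohomology of $K$}
Write $K=S(V)\otimes\Lambda\otimes R$. Here $\Lambda$ is the exterior
algebra on $dx_1,\dots,dx_n$, and $R$ is generated by the Lie monomials
of length at least two. A monomial of weight $k$ in $R$ has at most $2k$
letters. Therefore
\begin{equation}\tag{10}
K^b_{k,e}=0\qquad\text{for }e>2k+n .
\end{equation}
Let $GL(V)$ act on $R$ through the letters $x_i$ only. Decompose the
part of $R$ of weight $k$, of degree $0$ in $c$ and of degree $g$ in
$dV$, as $\bigoplus_\lambda\bS_\lambda V\otimes R_{\lambda,k,g}$. Here
$\bS_\lambda$ is the Schur functor, and $R_{\lambda,k,g}$ is a
polynomial functor of $dV$.

\begin{lemma}
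\begin{itemize}
\item[(i)] If $b\ge1$ and $e>2k-2b$, then $H^b(K^\bullet_{k,e})=0$.
\item[(ii)] For $e\ge2k-1$ there is an isomorphism of $GL(V)$-modules
$$
H_{k,e}\simeq S(V)\otimes\bigoplus_{\lambda,j}
\bS_{\lambda+(1^j)}V\otimes R_{\lambda,k,e-j},
$$
where $\lambda$ runs over the diagrams with at most $j$ rows.
\item[(iii)] If $k\ge1$ and $e\ge2k-1$, the multilinear parts of
$H_{k,e}$ contain no sign representation.
\end{itemize}
\end{lemma}
\begin{proof}
Put $x_0=c$. For $0\le r,s\le n$ let $E_{rs}$ be the operator on $R$
induced by the Lie derivation which sends $x_s$ to $x_r$ and kills the
other generators. These operators define a polynomial representation of
$\mathfrak{gl}_{n+1}$. In the sums below, $r$ and $s$ run from $1$ to
$n$. Put $Q_1=\sum_rdx_r\,E_{0r}$.

We claim that $(Q-Q_1)\ell\in R$ for every Lie monomial $\ell$ of length
at least two. It suffices to take $\ell=\{z,w\}$ with $z$ a generator.
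If $w$ is also a generator, (9) gives $Q\ell=Q_1\ell$. Otherwise
$\tau z\cdot dw\in R$. By induction and (9) we then have, modulo $R$,
$$
Q\ell\equiv dz\cdot\tau w+(-1)^{|z|}\sum_r\{z,dx_r\,E_{0r}w\}
\equiv\sum_rdx_r\bigl(\{E_{0r}z,w\}+\{z,E_{0r}w\}\bigr)=Q_1\ell .
$$
This proves the claim.

Let $j$ denote the degree in $\Lambda$. Both $Q$ and $Q_1$ are
derivations of the product of $K$ which kill $V$ and $dV$. By the claim,
$Q-Q_1$ preserves $j$, while $Q_1$ raises it by one. So the filtration
by $j-b$ is a finite filtration by subcomplexes, and its graded
differential is $Q_1$. It is therefore enough to prove (i) and (ii) for
$Q_1$. The factor $S(V)$ plays no role here.

Give $R$ a $U(n+1)$-invariant Hermitian product for which the
components of different weight or degree in $dV$ are orthogonal, and
give $\Lambda$ the standard one. The adjoint of $Q_1$ is
$Q_1^*=\sum_r\iota_rE_{r0}$, where $\iota_r=\partial/\partial(dx_r)$
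acts on $\Lambda$. The cohomology of $Q_1$ is the kernel of
$\Delta=Q_1Q_1^*+Q_1^*Q_1$. Using
$[E_{0r},E_{s0}]=\delta_{rs}E_{00}-E_{sr}$, we find
\begin{equation}\tag{11}
\Delta=bj-\Theta+\sum_rE_{r0}E_{0r},\qquad
\Theta=\sum_{r,s}dx_r\,\iota_s\,E_{sr}.
\end{equation}

The operator $\Theta$ is the mixed Casimir operator of
$\mathfrak{gl}_n$. By Pieri's rule, a component $\bS_\mu V$ of
$\Lambda^j\otimes\bS_\lambda V$ is obtained by adding boxes to $\lambda$
in some rows $\rho_1<\dots<\rho_j$. The eigenvalue of $\Theta$ on it is
the sum of the contents of the added boxes minus the sum of the contents
of $(1^j)$. This equals
$$
\sum_{s=1}^j(\lambda_{\rho_s}+s-\rho_s)\le|\lambda| .
$$
Equality holds exactly when $\lambda$ has at most $j$ rows and
$\mu=\lambda+(1^j)$.

Consider the part of $\Lambda^j\otimes R$ in which the factor from $R$
has weight $k$ and degrees $b$, $f$, $g$ in $c$, $V$, $dV$ respectively.
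Then $b+f+g\le2k$ and $e=j+g-b$. The last sum in (11) is a non-negative
operator, so $\Delta\ge bj-f$ on this part. If $b\ge1$ and $\Delta$ has
a kernel, then $j\le f$, and hence $e\le f+g-b\le2k-2b$. This proves
(i). If $b=0$, the last sum in (11) acts by $f=|\lambda|$, so
$\Delta=|\lambda|-\Theta$. For $e\ge2k-1$ there is no higher cohomology,
and (ii) follows.

A sign representation in a multilinear part corresponds to a Schur
functor with one column. By the Littlewood--Richardson rule, such a
functor can occur in (ii) only if $\lambda$ is empty and
$R_{\emptyset,k,e-j}\subset P(dV)_k$ contains a one-column functor. But
$P(dV)\simeq T(dV)$ contains each exterior power of $V$ exactly once,
and this copy has weight zero. This proves (iii).
\end{proof}

\subsection{Generators and syzygies}
\begin{lemma}
\begin{itemize}
\item[(i)] For $e\ge2k$ we have $dH_{k,e}=C_{k,e+1}$.
\item[(ii)] For $e\ge2k+2$ we have $C_{k,e}=dV\cdot C_{k,e-1}$.
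\item[(iii)] For $e\ge2k+2$ the Koszul sequence
$$S^2V\otimes C_{k,e-1}\to V\otimes C_{k,e}\to C_{k,e+1}$$
is exact in the middle.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We work in a fixed positive degree in $V\oplus dV$. There $d$ is
acyclic on $K$, with a homotopy given by the derivation
$dx_i\mapsto x_i$. We prove the following by descending induction on
$b$: if $e\ge2k-2b$ and $\gamma\in K^b_{k,e+1}$ is killed by $d$ and
$Q$, then $\gamma=du$ with $Qu=0$.

This is clear for $b>k$. In general write $\gamma=du_0$. The element
$Qu_0$ is killed by $d$ and $Q$. By induction $Qu_0=du_1$, where
$u_1\in K^{b+1}_{k,e-1}$ and $Qu_1=0$. By Lemma 3.2(i), $u_1=Qw$ for
some $w$. Then $u=u_0+dw$ is as required. The case $b=0$ is (i).

(ii), (iii) For a graded $\Lambda$-module $X$ put
$\Tor_j(X)=\Tor_j^\Lambda(X,\C)$. Write $\reg X\le r$ if
$\Tor_j(X)_e=0$ for all $e>r+j$. The groups $\Tor_j(X)$ are the homology
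of the Koszul complex $S^\bullet V\otimes X$. In particular $\reg X\le r$
if $X$ vanishes in degrees greater than $r$.

We regard $K^b_k=\bigoplus_eK^b_{k,e}$, and likewise $H_k$ and $C_k$, as
$\Lambda$-modules graded by $e$. The maps $Q$ and $d$ are
$\Lambda$-linear up to sign. The module $K^b_k$ is free, with generators
in degrees at most $2k-2b$. By Lemma 3.2(i), also
$\reg H^b(K^\bullet_k)\le2k-2b$ for $b\ge1$. Let $\mathcal Z^b$ and
$\mathcal B^b$ be the cocycles and the coboundaries. The long exact
sequences give
\begin{align*}
\reg\mathcal B^{b+1}&\le\max(\reg\mathcal Z^{b+1},\ \reg H^{b+1}+1),\\
\reg\mathcal Z^b&\le\max(\reg K^b_k,\ \reg\mathcal B^{b+1}+1).
\end{align*}
By descending induction $\reg\mathcal Z^b\le2k-2b$. Thus
$\reg H_k\le2k$.

Let $e\ge2k+2$. Then $H_{k,e-1}=dV\cdot H_{k,e-2}$, and (i) gives
$$
C_{k,e}=dH_{k,e-1}=dV\cdot dH_{k,e-2}=dV\cdot C_{k,e-1}.
$$
This is (ii). The sequence $0\to C_k\to H_k\to dH_k\to0$, in which $d$
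has degree one, gives an exact sequence
$$
\Tor_1(H_k)_e\to\Tor_1(dH_k)_{e+1}\to\Tor_0(C_k)_e .
$$
Its outer terms vanish. By (i), the modules $dH_k$ and $C_k$ agree in
degrees at least $e-1$. So the middle term is the homology of the
sequence in (iii).
\end{proof}

\subsection{Every cocycle is a leading term}
\begin{proposition}
For $e\ge2k+2$ we have $G_{k,e}=C_{k,e}$. For $r\ge k+1$ we have
$\sigma_k(I_{k,k+r})=H_{k,2r}$.
\end{proposition}
\begin{proof}
For a given $k$, the first statement implies the second. Indeed, let
$u\in H_{k,2r}$. Then $du\in C_{k,2r+1}$, so $du=d\sigma_k(f)$ for some
$f\in I_{k,k+r}$, and $u-\sigma_k(f)\in C_{k,2r}=G_{k,2r}$.

We use induction on $k$. For $k=0$ the map
$\sigma_0\colon P\to\Omega^{even}$ is onto, and the first statement
follows from the Poincar\'e lemma. Let $k\ge1$. By Lemma 3.3(ii) and the
inclusion $dV\cdot G_{k,e-1}\subset G_{k,e}$, it suffices to treat
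$e=2k+2$.

\smallskip
\emph{Step 1. For each $j\in[n]$, every $\gamma\in C_{k,2k+1}([n])$ is
congruent modulo $G_{k,2k+1}$ to $d(x_jv)$ with $v\in H_{k,2k}(\hj)$.}

Take $j=n$. By Lemma 1.3.1,
$$
\gamma=x_nu+dx_n\,v+\sum_{i<n}\bigl(\{x_i,u_i\}+\{dx_i,v_i\}\bigr).
$$
Put $w=x_nv+\sum_{i<n}\{x_i,v_i\}$. The closed form $\gamma-dw$ can be
written as $x_nu'+\sum_{i<n}\{x_i,u'_i\}$. Its differential contains the
terms $dx_n\,u'$ and $\{dx_i,u'_i\}$. By the uniqueness in Lemma 1.3.1,
$u'=u'_i=0$. So $\gamma=dw$.

Now (9) turns the equation $dQw=-Q\gamma=0$ into
$$
dx_n\,Qv+x_n\,dQv+\sum_{i<n}\bigl(\{dx_i,Qv_i\}+\{x_i,dQv_i\}\bigr)
-\Bigl\{c,\sum_{i<n}dx_i\,dv_i\Bigr\}=0 .
$$
Apply Lemma 1.3.1 again, with $c$ among the basis vectors of $U$. We
obtain
$$
v\in H_{k,2k},\qquad v_i\in H_{k-1,2k},\qquad \sum_{i<n}dx_i\,dv_i=0 .
$$
By induction on $k$, $v_i=\sigma_{k-1}(g_i)$ with $g_i\in I_{k-1,2k-1}$.
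Put $f=\sum_{i<n}\{x_i,g_i\}$. By (6), $\sigma_{k-1}(f)=0$, so
$f\in I_{k,2k}$. By (6) again,
$$
d\sigma_k(f)=\sum_{i<n}d\{x_i,v_i\}=\gamma-d(x_nv).
$$
This proves Step 1.

\smallskip
\emph{Step 2. We have $G_{k,2k+2}([n])=C_{k,2k+2}([n])$.}

We use induction on $n$. Let $\beta$ be a linear form on
$C_{k,2k+2}([n])$ which vanishes on $G_{k,2k+2}([n])$. Put
$\beta_i(\gamma)=\beta(dx_i\,\gamma)$ for $\gamma\in C_{k,2k+1}(\hi)$.
Then $\beta_i$ vanishes on $G_{k,2k+1}(\hi)$.

Let $v\in H_{k,2k}(\hi\hj)$. By induction on $n$, the form $dx_i\,dv$
lies in $G_{k,2k+2}$. Substituting $x_ix_j$ for $x_i$, we get
$$
dx_i\,d(x_jv)+dx_j\,d(x_iv)=d(x_ix_j)\,dv\in G_{k,2k+2}.
$$
Together with Step 1 this shows that
$\beta_i(\gamma)=-\beta_j((ij)\gamma)$ for all $\gamma$. By Lemmas
3.2(iii) and 1.3.2, all $\beta_i$ vanish. By Lemma 3.3(ii), $\beta=0$.
\end{proof}

If $e\ge2k+3$, the Proposition allows us to replace $G$ by $C$ in Lemma
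2.2.1. That lemma then follows from parts (ii) and (iii) of Lemma 3.3.
This completes the proof of Theorem 2.2. \qed

\section{The characters of $B_m$ and $N_m$}

\subsection{The theorem on characters}
Characters of $GL(V)$, that is, multigraded Hilbert series, are written
in the variables $t_1,\dots,t_n$. Put $p_j=\sum_it_i^j$ and
$\nu_j(z)=\frac1j\sum_{r\mid j}\mu(r)z^{j/r}$, where $\mu$ is the
M\"obius function. Define $\pi_a$ and $\chi_{k,e}$ by the following
expansions in powers of $\hbar$:
\begin{align}
\sum_a\pi_a\hbar^a&=\prod_{j\ge1}\bigl(1-\hbar^jp_j\bigr)^{-\nu_j(1/\hbar)},\tag{12}\\
\sum_{k,e}\chi_{k,e}\,\hbar^k(-q)^e&=\prod_{j\ge1}
\Bigl(1-\hbar^jp_j\,\frac{1-q^j}{1-\hbar^jq^{-j}}\Bigr)^{-\nu_j(1/\hbar)}.\tag{13}
\end{align}
Put $\psi_{k,e}=\chi_{k,e}-\chi_{k,e+1}+\chi_{k,e+2}-\cdots$. We shall
see that $\chi_{k,e}=0$ for $e>2k+n$, so this sum and those below are
finite.

\begin{theorem}
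For $m\ge2$ and $k=\lfloor(m-1)/2\rfloor$ we have
\begin{equation}\tag{14}
\ch(A/M_m)=\sum_{a\le m-2}\pi_a+\sum_{a\ge m-1}\ \sum_{0\le l<k}\chi_{l,2(a-l)}.
\end{equation}
For $k\ge1$ we have
\begin{equation}\tag{15}
\ch B_{2k+1}=1-(1-p_1)\ch(A/M_{2k+1}).
\end{equation}
For $k\ge0$ we have
\begin{equation}\tag{16}
\begin{aligned}
\ch B_{2k+2}={}&1-(1-p_1)\Bigl(\sum_{a\le2k}\pi_a
-\sum_{0\le l<j\le k}\chi_{l,2(k+j-l)}\Bigr)\\
&-\sum_{0\le l<k}\psi_{l,2k+2}+\sum_{r\ge k+2}\psi_{k,2r}.
\end{aligned}
\end{equation}
\end{theorem}

Formula (14) also gives $\ch N_m=\ch(A/M_{m+1})-\ch(A/M_m)$.

\begin{proof}
Let $U$ be a graded superspace with supercharacter $\omega$. Let
$\omega^{(j)}$ be obtained from $\omega$ by raising all the variables to
the power $j$. By Witt's formula \cite{R}, the supercharacter of
$\Lie(U)$, with each bracket counted by $\hbar$, is
$$
-\hbar^{-1}\sum_{r\ge1}\frac{\mu(r)}r\log\bigl(1-\hbar^r\omega^{(r)}\bigr).
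$$
Hence the supercharacter of $P(U)=S(\Lie(U))$ is
$\prod_j(1-\hbar^j\omega^{(j)})^{-\nu_j(1/\hbar)}$. Taking $U=V$ we get
$\pi_a=\ch P_a$.

Next count $K^b_{k,e}$, which has parity $e+b$, with the factor
$\hbar^kq^e$. The free generators of $K$ have supercharacter
$p_1(1-q)/(1-\hbar q^{-1})$. Therefore
$$
\chi_{k,e}=\sum_b(-1)^b\ch K^b_{k,e}.
$$
By (10), $\chi_{k,e}=0$ for $e>2k+n$. By Lemmas 3.2(i) and 3.3(i),
$$
\ch H_{k,e}=\chi_{k,e},\qquad \ch C_{k,e}=\psi_{k,e}\qquad(e\ge2k).
$$

Denote by $y_{k,a}$, $z_{k,a}$ and $z'_{k,a}$ the characters of
$I_{k,a}$, $\sL_2\cap I_{k,a}$ and $\sL_2\cap I'_{k,a}$. By Proposition
3.4, $I_{l,a}/I_{l+1,a}\simeq H_{l,2(a-l)}$ for $a\ge2l+1$. Hence
\begin{equation}\tag{17}
y_{k,a}=\pi_a-\sum_{0\le l<k}\chi_{l,2(a-l)}\qquad(a\ge2k).
\end{equation}
Together with Theorem 2.2 this gives (14). Similarly, Lemma 2.1.1(ii)
identifies $(\sL_2\cap I'_{k,a})/(\sL_2\cap I_{k+1,a})$ with
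$G_{k,2(a-k)}$. So
\begin{equation}\tag{18}
z'_{k,a}-z_{k+1,a}=\psi_{k,2(a-k)}\qquad(a\ge2k+1).
\end{equation}

We need one more relation. For $f\in P([n])$ define
$\partial_if\in P(\hi)$ by $f\equiv x_i\,\partial_if$ modulo $\sL_2$;
this makes sense by Lemma 1.3.1. Rotating factors, one sees that
$\sym(x_ig)\equiv x_i\sym(g)$ modulo $L_2$. So by (3), $\sym$ transforms
$\partial_i$ into the cyclic derivative $ux_iw\mapsto wu$ on $A$. For a
word $f$, both $\sum_ix_i\,\partial_if$ and $\sum_i(\partial_if)\,x_i$
are the sum of its rotations. Hence $\sum_i\{x_i,\partial_if\}=0$ in
$P$.

By Lemma 2.1.1(i), the operators $\partial_i$ preserve $I_{k,a}$. We
claim that in positive degrees the sequence
$$
0\to I_{k,a}/(\sL_2\cap I_{k,a})\xrightarrow{\ (\partial_i)\ }
V\otimes I_{k,a}\xrightarrow{\ \{\,,\}\ }\sL_2\cap I'_{k,a+1}\to0
$$
is exact. On the left this is clear, and on the right it is Lemma
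2.1.1(ii). Suppose $\sum_i\{x_i,g_i\}=0$ with $g_i\in I_{k,a}(\hi)$.
Subtracting the image of $x_ng_n$, we may assume that $g_n=0$. Then all
$g_i$ vanish by Lemma 1.3.1. This proves the claim, and we obtain
\begin{equation}\tag{19}
z'_{k,a+1}=(p_1-1)\,y_{k,a}+z_{k,a}.
\end{equation}
For $k=a=0$ one has to add $1$ to the right-hand side, because of the
constants.

For $k\ge1$, sum (19) over $a\ge2k$ and use Theorem 2.2. This gives
$\ch B_{2k+1}=(1-p_1)\ch M_{2k+1}$. Since $\ch A=1/(1-p_1)$, we get
(15).

Finally, by Theorem 2.2 and (18),
$$
\ch B_{2k+2}=z'_{k,2k+1}+\sum_{r\ge k+2}\psi_{k,2r}.
$$
For $1\le j\le k$, formulas (19) and (18) give
$$
z'_{j,k+j+1}=z'_{j-1,k+j}+(p_1-1)\,y_{j,k+j}-\psi_{j-1,2k+2}.
$$
Since $z'_{0,a}=z_{0,a}$ and $z_{0,0}=0$, formula (19) also gives
\begin{equation}\tag{20}
\ch(\sL_2\cap P_{k+1})=z'_{0,k+1}=1+(p_1-1)(\pi_0+\dots+\pi_k).
\end{equation}
Adding these equalities and substituting (17), we obtain (16).
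\end{proof}

\subsection{Examples}
For $m\ge3$, the composition factors of the $W_n$-module $B_m$ are
tensor field modules $\mathcal F_\lambda$ with $\lambda_1\ge2$
\cite[Section 2 and Lemma 5.1]{AJ}. The character of
$\mathcal F_\lambda$ is $\pi_0s_\lambda$, where $s_\lambda$ is the Schur
function and $\pi_0=\prod_i(1-t_i)^{-1}$. So the multiplicity of
$\mathcal F_\lambda$ in $B_m$ is the coefficient of $s_\lambda$ in
$\ch B_m/\pi_0$.

\begin{example}
Let $n\le3$. Every $\chi_{l,e}$ and $\psi_{l,e}$ in (14) and (16) has
$e\ge2l+4$, and therefore vanishes. We recover $M_m=F^{m-1}A$, which
also follows from \cite{P}. Comparing with (20), we get for all $m\ge2$
$$
L_m=L_2\cap F^{m-1}A,\qquad
\ch B_m=1-(1-p_1)(\pi_0+\dots+\pi_{m-2}).
$$
For $n=2$ and $t_1=t_2=t$, the first four ratios $\pi_a/\pi_0$ are $1$,
$t^2$, $2t^3+t^4$ and $3t^4+2t^5+t^6$. Hence the Hilbert series of
$B_5(A_2)$ is
$$
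\frac{6t^5+3t^6+2t^7}{(1-t)^2}=6t^5+15t^6+26t^7+37t^8+48t^9+\cdots .
$$
This agrees with the computation of Rains reported in \cite{FS}.

For $n=2$, the polynomial $\pi_a/\pi_0$ has degree at most $a$ in each
variable, and its top term is $(t_1t_2)^a$. So for $m\ge3$ every
$\mathcal F_\lambda$ in $B_m(A_2)$ has $\lambda_1\le m-1$, and
$\mathcal F_{(m-1,m-2)}$ occurs exactly once. Both statements were
conjectured in \cite[Section 4]{AJ}.
\end{example}

\begin{example}
Let $n$ be arbitrary. We write $\lambda$ for $s_\lambda$, which is zero
if $\lambda$ has more than $n$ rows. We have
$\chi_{0,e}/\pi_0=(1^e)$. By Lemma 3.2(ii), for $e\ge3$,
\begin{align*}
\chi_{1,e}/\pi_0&=(2,2,1^{e-2})+(2,1^{e-2})\cdot(1)+(1^{e-2})\cdot(2),\\
\psi_{1,e}/\pi_0&=(3,1^{e-3})+(2,2,1^{e-3})+(2,1^{e-2}).
\end{align*}
Also $\pi_1/\pi_0=(1,1)$, $\pi_2/\pi_0=(2,1)+(2,2)+(1^4)$, and
$$
\pi_3/\pi_0=(3,1)+(2,1,1)+(1,1)\cdot(2,1)+(3,3)+(2,2,1,1)+(1^6).
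$$
Theorem 4.1 and Pieri's rule now give the composition factors:
\begin{align*}
B_3:\quad&\sum_{j\ge1}(2,1^{2j-1}),\\
B_4:\quad&(3,2)+\sum_{j\ge1}\bigl[(3,1^{2j-1})+(2,2,1^{2j-1})+(2,1^{2j})\bigr],\\
B_5:\quad&(3,2)+(3,2,1)+(4,2)+(4,3)+(3,3,1)\\
&+\sum_{j\ge1}\bigl[(4,1^j)+2\,(3,2,1^j)+(3,1^{j+1})\\
&\qquad\qquad+(2,2,2,1^{j-1})+(2,2,1^j)+(2,1^{2j+1})\bigr].
\end{align*}
The first line agrees with the description of $B_3$ in \cite{AJ}. For
$n=2,3$ the other two lines reproduce the lists in
\cite[Theorem 6.1]{AJ}.
\end{example}

\begin{example}
Put $E(s)=\prod_i(1+st_i)$. By (13),
$$
\sum_e\chi_{l,e}s^e=\pi_0\,E(s)\,\theta_l(s),
$$
where $\theta_l$ is a Laurent polynomial in $s$. Its coefficients are
polynomials in the $p_j$ which do not depend on $n$. Setting $q=1$ in
(13) shows that $\theta_l(-1)=0$ for $l\ge1$. So for $l\ge1$ the series
$\sum_e\psi_{l,e}s^e$ has the same form, with $s\theta_l(s)/(1+s)$ in
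place of $\theta_l(s)$.

Note that $\pi_0E(-1)=1$. Taking even parts and removing finitely many
terms, we see from Theorem 4.1 that for $m\ge3$ the character $\ch B_m$
is a linear combination of $1$, $\pi_0$ and $\pi_0E(1)$. The
coefficients are polynomials in the $p_j$, again independent of $n$.

The decomposition into Schur functors remains valid for a free
superalgebra \cite[Section 4]{BJ}. Let $u_i$ and $v_j$ count its even
and odd generators. Then $\pi_0$ and $\pi_0E(1)$ specialize to
$$
\frac{\prod_j(1+v_j)}{\prod_i(1-u_i)}\qquad\text{and}\qquad
\prod_i\frac{1+u_i}{1-u_i}\prod_j\frac{1+v_j}{1-v_j}.
$$
Hence for $m\ge3$ the Hilbert series of $B_m$ of a free superalgebra is
a rational function with denominator $\prod_i(1-u_i)\prod_j(1-v_j)$.
This is Conjecture 8.1 of \cite{BJ}.
\end{example}

\end{document}
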